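\documentclass{amsart}
\usepackage{mathtools,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proj}{\mathbf{P}}
\newcommand{\dirac}{\mathcal{D}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\pr}{\mathsf{p}}
\newcommand{\cnt}{\mathsf{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\mf}{\mathfrak}
\newcommand{\tp}{{}^{\mathrm t}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Vis}{Vis}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
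\DeclareMathOperator{\Leb}{Leb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\title[Equidistribution without the rank-one condition]{Equidistribution in Hilbert geometry without the rank-one condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blayac and Zhu proved that the orbits of a discrete group acting on a properly convex domain equidistribute if the group is rank-one and has a finite Sullivan measure. We remove the rank-one hypothesis for all strongly irreducible groups: a finite non-zero Sullivan measure by itself implies equidistribution of orbits and geodesic loops, and the Margulis--Roblin counting formula.

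With no finiteness hypothesis either, the normalized orbital measures always converge on the pairs of points which see each other through the domain, up to the group action. An example shows that they need not converge on the remaining pairs.
\end{abstract}

\maketitle

In favorable situations, the number of points of a discrete orbit in a ball of radius $t$ is asymptotic to a multiple of $e^{\delta t}$, and these points equidistribute at infinity. This was proved by Margulis \cite{Mar} for closed negatively curved manifolds, and by Roblin \cite{Rob} for quotients of CAT($-1$) spaces with non-arithmetic length spectrum and finite Sullivan measure. Link \cite{Link} extended Roblin's theorem to rank-one groups acting on Hadamard spaces.

Building on \cite{Zhu,Bla}, Blayac and Zhu \cite[Th.\,A]{BZ} obtained the corresponding theorem for the Hilbert metric $d$ of a properly convex domain $\Omega\subset\proj(V)$. Let $\Gamma\leq\Aut(\Omega)$ be discrete, with critical exponent $\delta$. For $x,y\in\Omega$, let $\cnt_{x,y}(t)$ be the number of $\gamma\in\Gamma$ with $d(x,\gamma y)\leq t$, and set
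\[ \nu^t_{x,y}:=e^{-\delta t}\sum_{d(x,\gamma y)\leq t}\dirac_{\gamma y}\otimes\dirac_{\gamma^{-1}x}, \]
where $\dirac$ denotes a Dirac mass. They assume that $\Gamma$ is non-elementary and \emph{rank-one}, meaning that some element translates along a line of $\Omega$ whose endpoints are $C^1$ and strongly extremal. They also assume that a $\delta$-conformal density $\mu$ has finite Sullivan measure $m_\Gamma$. They conclude that
\begin{equation}\label{eq:BZ}
\nu^t_{x,y}\xrightarrow[t\to\infty]{}\frac{\mu_x\otimes\mu_y}{\delta\|m_\Gamma\|}
\qquad\text{and}\qquad
\delta te^{-\delta t}\sum_{\ell(c)\leq t}\dirac_c\xrightarrow[t\to\infty]{}\frac{m_\Gamma}{\|m_\Gamma\|}
\end{equation}
in $C(\overline\Omega{}^2)^*$ and $C_c(S\Omega/\Gamma)^*$ respectively. Here $c$ runs over primitive closed rank-one geodesics, and $\dirac_c$ is the normalized length measure on $c$.

The rank-one hypothesis provides the shadow lemma and the mixing on which their proof rests. The purpose of this paper is to do without it.

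\subsection{Main results}

{\bf Unless we say otherwise, $\Omega$ is a properly convex domain of dimension at least $2$, and $\Gamma\leq\Aut(\Omega)$ is discrete and strongly irreducible}: no finite-index subgroup preserves a proper subspace of $V$. Sullivan measures are defined exactly as in \cite{BZ}, from arbitrary $\Gamma$-equivariant $\delta$-conformal densities on the horoboundary (see \S\ref{sub:sullivan}). In this generality they may vanish.

\begin{introthm}\label{thm:A}
Suppose that $S\Omega/\Gamma$ carries a finite non-zero Sullivan measure. Fix $y\in\Omega$.
\begin{enumerate}[(i)]
\item (Equidistribution of group orbits) For every $x\in\Omega$, the measures $\nu^t_{x,y}$ converge in $C(\overline\Omega{}^2)^*$ to a non-zero measure.
\item (Counting) Patterson's construction, applied to the orbit $\Gamma y$, converges to a density $\mu$ whose Sullivan measure $m_\Gamma$ is finite and non-zero. The first marginal of the limit in (i) is $\|\mu_y\|\,\mu_x/(\delta\|m_\Gamma\|)$. In particular,
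\[ \cnt_{x,y}(t)\underset{t\to\infty}{\sim}\frac{\|\mu_x\|\,\|\mu_y\|}{\delta\|m_\Gamma\|}\,e^{\delta t}. \]
\item (Equidistribution of loops) Let $\dirac_{[y,\gamma y]}$ be the normalized length measure on the projection to $S\Omega/\Gamma$ of the straight segment from $y$ to $\gamma y$. Then
\[ \frac1{\cnt_{y,y}(t)}\sum_{0<d(y,\gamma y)\leq t}\dirac_{[y,\gamma y]}\xrightarrow[t\to\infty]{}\frac{m_\Gamma}{\|m_\Gamma\|}\quad\text{in }C_b(S\Omega/\Gamma)^*. \]
\end{enumerate}
\end{introthm}

Theorem~\ref{thm:A} covers groups for which almost every geodesic has parallels. Every strongly irreducible discrete group preserving a domain is a direct factor of such a group (Example~\ref{eg:product}). For these groups the limit in (i) is not a product measure and there is no closed rank-one geodesic, so \eqref{eq:BZ} cannot be kept literally.

The next theorem drops the finiteness hypothesis as well. Call a pair $(\xi,\eta)\in\overline\Omega{}^2$ {\bf visible} if the segment $[g\xi,\eta]$ meets $\Omega$ for some $g\in\Gamma$. Visible pairs form an open set $\Vis\subset\overline\Omega{}^2$.

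\begin{introthm}\label{thm:B}
For every strongly irreducible discrete $\Gamma\leq\Aut(\Omega)$ and all $x,y\in\Omega$:
\begin{enumerate}[(i)]
\item $\nu^t_{x,y}$ converges in $C_c(\Vis)^*$ to a Radon measure $\nu_{x,y}$;
\item if $\nu_{x,y}\neq0$, then $e^{-\delta t}\cnt_{x,y}(t)\to\|\nu_{x,y}\|\in(0,\infty]$;
\item $0<\|\nu_{x,y}\|<\infty$ if and only if $S\Omega/\Gamma$ carries a finite non-zero Sullivan measure.
\end{enumerate}
\end{introthm}

One would like $e^{-\delta t}\cnt_{x,y}(t)$ to have a limit in $[0,\infty]$ in all cases. This is false: Proposition~\ref{prop:counter} gives a strongly irreducible group for which the lower limit is $0$ and the upper limit is $\infty$. So neither the restriction to $\Vis$ in (i) nor the hypothesis in (ii) can be removed.

Finally, \eqref{eq:BZ} itself holds as soon as there is a single closed geodesic to count, where we now count the axes in $\Omega$ of biproximal elements. This is a weaker assumption than the rank-one condition (Example~\ref{eg:quartic}).

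\begin{introthm}\label{thm:C}
Suppose that $\Gamma$ contains a biproximal element whose axis meets $\Omega$. If there is no finite non-zero Sullivan measure, then $\cnt_{x,y}(t)=o(e^{\delta t})$. Otherwise both statements in \eqref{eq:BZ} hold, with $\mu$ as in Theorem~\ref{thm:A} and $c$ running over primitive closed biproximal geodesics.
\end{introthm}

For a rank-one group with finite Sullivan measure the conformal density is unique \cite{Bla}, so Theorem~\ref{thm:C} recovers the theorem of Blayac and Zhu for strongly irreducible groups. Their theorem also allows reducible rank-one groups, which they show project with finite kernel onto strongly irreducible ones \cite[\S2.3]{BZ}. We do not treat reducible groups. Theorem~\ref{thm:B}(i) fails for some of them (Example~\ref{eg:reducible}), and we do not know whether Theorem~\ref{thm:A} holds for all those with $\delta>0$.

\subsection{Counting in higher rank}

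Since \cite{BZ}, Roblin's method has been extended to cocycles over convergence group actions, and hence to transverse and relatively Anosov groups, by Blayac--Canary--Zhu--Zimmer \cite{BCZZ}. Edwards--Lee--Oh \cite{ELO} count orbit points of transverse groups under a local mixing hypothesis, and survey related results. For irreducible projective Anosov groups, Delarue--Monclair--Sanders \cite{DMS} obtain exponential error terms. All these works assume that distinct limit points are in general position. Kim and Zimmer \cite{KZ} develop Patterson--Sullivan measures and a shadow lemma on horofunction boundaries without that assumption. For lattices, Maucourant \cite{Mau} showed that the rescaled matrices have a homogeneous limit distribution.

We adopt Maucourant's point of view and study the limit points of the rescaled counting measure of $\Gamma$ in a space of matrices. We do not prove mixing first. Instead, a free semigroup argument shows that every limit measure is carried by recurrent points. A covering argument then shows that it is homogeneous, and the mean ergodic theorem shows that there is only one.

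The covering argument follows an idea from the classification of horospherical measures, due to Sarig \cite{Sar} and developed in \cite{LL,LLLO,CK}. Our version is closest to that of Choi and Kim \cite{CK}. Lemma~\ref{lem:algebraic} is a variant, for non-minimal parabolic subgroups, of density theorems of Benoist (see \cite{BQ}) and Guivarc'h--Raugi \cite{GR}. Lemma~\ref{lem:AMS} is a variant of a theorem of Abels--Margulis--Soifer \cite{AMS}, and half of Lemma~\ref{lem:conical} is due to Islam and Zimmer \cite{IZ}.

\subsection*{Organization}
Section~\ref{sec:hg} sets up the linear algebra. Sections~\ref{sec:rec}, \ref{sec:hom} and~\ref{sec:conv} prove recurrence, homogeneity and uniqueness of limit measures, which gives Theorem~\ref{thm:B}(i). Section~\ref{sec:orbits} proves Theorems~\ref{thm:A}(i) and~\ref{thm:B}(ii). Section~\ref{sec:loops} completes the proofs of the three theorems, and Section~\ref{sec:eg} contains the examples.

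\section{Hilbert geometry}\label{sec:hg}

\subsection{Cones}
Let $\cone\subset V$ be an open convex cone over $\Omega$. We represent points of $\overline\Omega$ by vectors of $\overline\cone$, and fix $o\in\cone$. Lifts $\tilde\gamma\in\GL(V)$ of elements of $\Gamma$ are always chosen to preserve $\cone$. Write $u\leq v$ if $v-u\in\overline\cone$, and $M(u/x):=\inf\{r: u\leq rx\}$. Then
\[ d(x,y)=\tfrac12\log\big(M(x/y)M(y/x)\big). \]
A segment $[\xi,\eta]\subset\overline\Omega$ meets $\Omega$ if and only if $\xi+\eta\in\cone$. We write $\phi^t$ for the geodesic flow and $\pi\colon S\Omega\to\Omega$ for the foot-point map. Thus $\pi\phi^tv=e^t\xi+e^{-t}\eta$ for suitable representatives $\xi,\eta$ of the endpoints $v^+,v^-$.

A linear map or form is {\bf positive} if it preserves the order. Every vector is bounded above by a multiple of $o$. Hence, for positive $A$ and $B$,
\begin{gather}
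\|A\|\asymp|Ax|\quad\text{uniformly for $x$ in a compact subset of $\cone$,}\label{eq:pos}\\
Ao+Bo\in\cone\iff(\im A+\im B)\cap\cone\neq\varnothing.\label{eq:span}
\end{gather}

\subsection{Sullivan measures}\label{sub:sullivan}
We recall the definitions of \cite[\S\S1.3, 1.4, 3.4]{BZ}. A horofunction is a limit of functions $d(\cdot,z_n)-c_n$ with $z_n$ leaving every compact set. The horoboundary is the space of horofunctions modulo constants. It projects continuously onto $\partial\Omega$ \cite{Wal}, and a horofunction decreases at unit speed along every straight ray towards its projection.

Suppose that the projections of two classes $\xi,\eta$ are joined by a line of $\Omega$. The sum of their representatives vanishing at $o$ is constant on that line. We denote this constant by $-2\langle\xi,\eta\rangle_o$; then $\langle\xi,\eta\rangle_o$ lies between $0$ and the distance from $o$ to the line.

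A {\bf conformal density} is a family of finite non-zero measures $\mu_x$ on the horoboundary with $\gamma_*\mu_x=\mu_{\gamma x}$ and $\frac{d\mu_x}{d\mu_y}(\beta)=e^{-\delta(\beta(x)-\beta(y))}$. We use the same letter for the projection to $\partial\Omega$. For every Borel set $\Xi$,
\begin{equation}\label{eq:shadow}
\mu_o(\gamma\Xi)\geq e^{-\delta d(o,\gamma o)}\mu_o(\Xi).
\end{equation}
Let $m$ be the measure on $S\Omega$ obtained by integrating the length measures on lines against $e^{2\delta\langle\xi,\eta\rangle_o}d\mu_o(\xi)\,d\mu_o(\eta)$. It is a Radon measure, invariant under $\Gamma$ and $\phi^t$. The {\bf Sullivan measure} $m_\Gamma$ is defined by $\int\bar f\,dm_\Gamma=\int f\,dm$, where $\bar f:=\sum_\gamma f\circ\gamma$.

\subsection{The semigroup of limit operators}
Let $W:=V\otimes V^*$. For $A,B\in\End(V)$ put $A\boxtimes B:=A\otimes\tp B\in\End(W)$, so that $(A\boxtimes B)(A'\boxtimes B')=AA'\boxtimes B'B$. We identify $\gamma\in\Gamma$ with $\tilde\gamma\boxtimes\tilde\gamma^{-1}$, and $\|\gamma\|$ denotes its Euclidean operator norm on $W$.

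Let $\Sg$ be the closure of $\R_{>0}\Gamma$ in $\End(W)\smallsetminus\{0\}$, and $\Bc:=\{Z\in\Sg:\|Z\|\leq1\}$. Each $Z\in\Sg$ is uniquely $A_Z\boxtimes B_Z$ with $A_Z,B_Z$ positive and of equal norm. We have $A_ZB_Z=B_ZA_Z=q(Z)\id$, where $q$ is continuous and $q(r\gamma)=r$. By discreteness, the complement of $\R_{>0}\Gamma$ in $\Sg$ is $\partial\Sg:=\{q=0\}$. Inversion in $\Gamma$ extends to the involution $\check Z:=B_Z\boxtimes A_Z$. Set
\[ |Z|_{x,y}:=M(A_Zy/x)\,M(B_Zx/y). \]
This is comparable to $\|Z\|$, and $|r\gamma|_{x,y}=re^{2d(x,\gamma y)}$.

Our main object is the measure
\[ \nu_t:=e^{-\delta t}\sum_{\gamma\in\Gamma}\dirac_{e^{-2t}\gamma} \]
on $\Sg$. It is invariant under the involution and under left and right multiplication by $\Gamma$. The measure $\nu^t_{x,y}$ is the image of its restriction to $\{|Z|_{x,y}\leq1\}$ under $Z\mapsto(A_Zy,B_Zx)$. For a measure $\nu$ put $\tau_s\nu(\Kc):=e^{-\delta s}\nu(e^{2s}\Kc)$, so that $\tau_s\nu_t=\nu_{t+s}$. We call $\nu$ {\bf homogeneous} if $\tau_s\nu=\nu$ for all $s$.

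Call $Z\in\Sg$ {\bf straight} if $A_Zo+B_Zo\in\cone$. Let $\Uc$ be the set of $Z$ such that $gZ$ is straight for some $g\in\Gamma$. By \eqref{eq:span}, it is the preimage of $\Vis$ under the map above. It is open, and invariant under scaling, the involution and both actions of $\Gamma$. If $A\boxtimes B\in\partial\Sg$ is straight, then $A^2o=A(Ao+Bo)\geq cAo$ for some $c>0$, and likewise for $B$. Hence
\begin{equation}\label{eq:powers}
A^jo+B^ko\in\cone\qquad(j,k\geq1).
\end{equation}

\begin{lem}\label{lem:index}
Let $\Gamma_0$ be a normal subgroup of finite index in $\Gamma$, with associated sets $\Sg_0$ and $\Uc_0$. Then $\Uc\cap\Sg_0=\Uc_0$.
\end{lem}
\begin{proof}
Let $Z\in\partial\Sg_0$, and suppose that $gZ=A\boxtimes B$ is straight. Write $gZ=\lim r_n\gamma_n$ with $\gamma_n\in g\Gamma_0$, and let $j=[\Gamma:\Gamma_0]$. Then $\gamma_n^{j-1}g\in\Gamma_0$, and $\gamma_n^{j-1}gA_Zo\to A^jo$ projectively. By \eqref{eq:powers} and \eqref{eq:span}, $\gamma_n^{j-1}gZ$ is straight for large $n$.
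\end{proof}

The measure $\nu_t$ is a finite sum of right translates of the corresponding measure for $\Gamma_0$, and a finite Sullivan measure stays finite on a finite cover. So Theorems~\ref{thm:conv} and~\ref{thm:mass} below need only be proved for a normal subgroup of finite index.

An irreducible group preserving a properly convex cone is proximal \cite[Prop.\,3.1]{Ben}. Hence the Zariski closure of $\Gamma$ is semisimple and non-compact, and its identity component acts absolutely irreducibly. In particular $\Gamma$ contains a free group, and $0<\delta<\infty$. {\bf Until the end of Section~\ref{sec:orbits}, we assume that $\Gamma$ is a Zariski-dense subgroup of a connected semisimple group $G\leq\SL(V)$.}

\subsection{Strata}\label{sub:strata}
We use standard facts on parabolic subgroups and highest weights; see e.g.\ \cite[Ch.\,6]{BQ}. Choose the Euclidean structure so that $\tp G=G$, and let $K=G\cap\SO(V)$. Let $P=LN$ be a proper standard parabolic subgroup, with opposite $P^-=LN^-$. The Lie algebra $\mf l$ acts absolutely irreducibly on each of the spaces of fixed vectors $V^N$ and $(V^*)^N$.

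Let $\pr$ be the orthogonal projection of $W$ onto $E:=V^N\otimes(V^*)^N$. It commutes with $L$, and $n\pr=\pr=\pr n^-$ for $n\in N$, $n^-\in N^-$. Enlarging $P$ without changing $E$, we assume that $P$ is the whole stabilizer of $E$. Put
\[ \bar L:=\R_{>0}\,L\pr\leq\GL(E),\qquad J:=\R_{>0}\,G\pr G=K\bar LK. \]
We call $J$ a {\bf stratum}. The strata are locally compact, pairwise disjoint and finite in number. By the Cartan decomposition, they cover $\partial\Sg$.

For $Z\in J$ we write
\[ Z^+:=\im Z\in\Fc:=G\cdot E\cong G/P,\qquad Z^-:=\ker Z\in\Fc^-:=G\cdot\ker\pr\cong G/P^-. \]
If $Z=A\boxtimes B$, then $F=Z^+$ determines $V_F:=\im A$ and $V^*_F:=\im\tp B$, with $F=V_F\otimes V_F^*$. Similarly $F^-=Z^-$ determines $V_{F^-}:=\im B$. These assignments are continuous and equivariant. A pair $(F,F^-)$ is {\bf opposite} if $W=F\oplus F^-$. Opposite pairs form a single, Zariski-open, $G$-orbit, and for such a pair the pairing of $V_F^*$ with $V_{F^-}$ is non-degenerate.

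The center of $\mf l$ acts on $E$ by scalars. So the Lie algebra of $\bar L$ is
\[ \bar{\mf l}=\R\id\oplus\,\mf s_+\oplus\mf s_-\oplus\mf s_0, \]
where $\mf s_+$, $\mf s_-$ and $\mf s_0$ collect the simple ideals of $\mf l$ that act non-trivially on $V^N$ only, on $(V^*)^N$ only, and on both. We write $S_+,S_-,S_0$ for the corresponding connected subgroups.

\subsection{Good pairs}
Fix a stratum $J$. A pair $(F,F^-)\in\Fc\times\Fc^-$ is {\bf good} if it is opposite and $V_F+V_{F^-}$ meets $\cone$. This condition is open and $\Gamma$-invariant. We call $Z\in J$ good if $(Z^+,Z^-)$ is good. We call $g\in\Gamma$ {\bf axial} if it fixes a good pair $(g^+,g^-)$ and its eigenvalues on $g^+$ are larger in modulus than those on $g^-$.

A point of $\Fc$, $\Fc^-$ or $\proj(V)$ is {\bf attracting} if some sequence in $\Gamma$ converges to it pointwise on a Zariski-open set that meets every $G$-orbit. Examples are $Z^\pm$ for $Z\in J\cap\Sg$, the flags $g^\pm$ of an axial element, and the attracting fixed point in $\proj(V)$ of a proximal element.

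\begin{lem}\label{lem:dense}
Let $O$ be a neighborhood of an attracting point, and $z$ any point of the same space. Then $\{h\in\Gamma:hz\in O\}$ is Zariski-dense in $G$. Consequently, every $Z\in J\cap\Uc$ has a good translate $hZ$.
\end{lem}
\begin{proof}
Let $(\gamma_n)$ be the sequence in the definition. For $h$ in a Zariski-dense subset of $\Gamma$, we have $\gamma_nhz\in O$ for large $n$. Suppose that a non-zero regular function $f$ on $G$ vanishes on our set. The functions $f(\gamma_n\,\cdot)$ lie in a finite-dimensional space. After normalization they accumulate on a non-zero regular function that vanishes at all these $h$, which is absurd.

For the last claim we may assume that $Z$ is straight. Choose $h$ with $hZ^+$ close to $Z^+$ and opposite to $Z^-$.
\end{proof}

\begin{lem}\label{lem:axial}
\begin{enumerate}[(a)]
\item If $Z\in J\cap\Sg$ is good, there are axial elements $g$ with $(g^+,g^-)$ arbitrarily close to $(Z^+,Z^-)$.
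\item If $g$ is axial, $h\in\Gamma$ and $(hg^+,g^-)$ is good, then $g^nh$ is axial for large $n$, and $(g^nh)^+\to g^+$.
\item Let $g$ be axial. If $0\leq u'\leq u$ and $u\in V_{g^+}$, then $u'\in V_{g^+}$. Every positive form vanishing on $V_{g^+}$ belongs to $V^*_{g^+}$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), take $r_n\gamma_n\to Z$; for (b), take $\gamma_n=g^nh$. In both cases $\bigwedge^{\dim E}\gamma_n$ converges projectively to a non-nilpotent operator of rank one. So for large $n$ the eigenvalues of $\gamma_n$ have a gap at position $\dim E$. The corresponding splitting of $W$ converges to $(Z^+,Z^-)$, respectively $(g^+,h^{-1}g^-)$. It lies in $\Fc\times\Fc^-$, because its two subspaces attract nearby points under $\gamma_n$ and $\gamma_n^{-1}$. Hence it is good for large $n$.

For (c), note that $V_{g^+}$ is the sum of the generalized eigenspaces of $\tilde g$ above a gap in moduli, and $V_{g^-}$ is the sum of those below a gap. Since $|\tilde g^{-n}u'|\lesssim|\tilde g^{-n}u|$, we get $u'\in V_{g^+}$. Let $\varphi$ be a positive form vanishing on $V_{g^+}$, and choose $u^\pm\in V_{g^\pm}$ with $u^++u^-\in\cone$. By \eqref{eq:pos}, $\|\varphi\circ\tilde g^n\|\asymp\varphi(\tilde g^nu^-)$. So $\varphi$ vanishes on the invariant complement of $V_{g^-}$, which means that $\varphi\in V^*_{g^+}$.
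\end{proof}

The next lemma is the main use of convexity. It takes the place of the contraction along rank-one axes.

\begin{lem}\label{lem:proper}
Let $\Kc$ be a compact set of good pairs and $T\geq0$. Suppose that $h\in\Gamma$ maps a pair $(F,F^-)\in\Kc$ into $\Kc$, and that all singular values of $h|_F$ lie in $[C^{-1}e^{2T},Ce^{2T}]$. Then $h$ has a lift with $\|\tilde h^{\pm1}\|\lesssim e^T$ and $\|\tilde h|_{V_{F^-}}\|\lesssim e^{-T}$, with constants depending only on $\Kc$ and $C$. In particular, for $T=0$ there are only finitely many such $h$.
\end{lem}
\begin{proof}
We have $h|_F=\tilde h|_{V_F}\otimes\tp\tilde h^{-1}|_{V_F^*}$. So we can scale $\tilde h$ to make all singular values of both factors $\asymp e^T$. By duality, those of $\tilde h|_{V_{F^-}}$ are $\asymp e^{-T}$. By compactness, there are bounded vectors $u^+\in V_F$ and $u^-\in V_{F^-}$ whose sum lies in a fixed compact subset of $\cone$. Then \eqref{eq:pos} gives $\|\tilde h\|\asymp|\tilde h(u^++u^-)|\lesssim e^T$. The same argument at $(hF,hF^-)$ bounds $\tilde h^{-1}$.
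\end{proof}

\section{Shadows and recurrence}\label{sec:rec}

In this section we show that the family $(\nu_t)$ is locally bounded on $\Uc$, and that its limit points are carried by recurrent operators. For $\Nc\subset\Sg$, write $\Gamma_t(\Nc):=\{\gamma\in\Gamma:e^{-2t}\gamma\in\Nc\}$.

\begin{defn}
A {\bf chart} for the stratum $J$ consists of a compact set of good pairs $U\times U^-$ and a compact set $\Nc\subset\Uc$ such that:
\begin{itemize}
\item each $Z\in\Nc$ is injective on each $F\in U$;
\item $(Z^+,Z^-)\in U\times U^-$ for $Z\in\Nc\cap J$;
\item $\gamma U\subset U$ and $\gamma^{-1}U^-\subset U^-$ for $\gamma\in\Gamma_t(\Nc)$ and $t\in\R$.
\end{itemize}
We call $\gamma U$ the {\bf shadow} of $\gamma$.
\end{defn}

Let $Z_0\in J\cap\Sg$ be good, and let $U\times U^-$ be a compact neighborhood of $(Z_0^+,Z_0^-)$ made of good pairs. The image under $Z_0$ of any $F\in U$ is $Z_0^+$, and the preimage of any $F^-\in U^-$ is $Z_0^-$. By transversality, these images and preimages depend continuously on the operator. So every small enough compact neighborhood $\Nc$ of $Z_0$ in $\Sg$ gives a chart.

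\begin{lem}\label{lem:kraft}
Fix a chart.
\begin{enumerate}[(a)]
\item If the elements of $\Sigma\subset\bigcup_t\Gamma_t(\Nc)$ have disjoint shadows, then $\sum_{\gamma\in\Sigma}\|\gamma\|^{-\delta/2}\leq1$.
\item There is $c>0$ such that, for all $t$ and $\Oc\subset\Nc$, some $\Sigma\subset\Gamma_t(\Oc)$ has disjoint shadows and satisfies $\sum_{\gamma\in\Sigma}\|\gamma\|^{-\delta/2}\geq c\,\nu_t(\Oc)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) This is Kraft's inequality. By ping-pong, the words of length $k$ in $\Sigma$ represent distinct elements. For $s>\delta$ we get $(\sum_\Sigma\|\gamma\|^{-s/2})^k\leq\sum_\Gamma\|\gamma\|^{-s/2}<\infty$. Let $k\to\infty$, and then $s\to\delta$.

(b) Suppose that $\gamma,\gamma'\in\Gamma_t(\Nc)$ and $\gamma F=\gamma'F'$ with $F,F'\in U$. Fix $F^-\in U^-$. Then $h=\gamma^{-1}\gamma'$ maps $(F',\gamma'^{-1}F^-)$ to $(F,\gamma^{-1}F^-)$, and both pairs are in $U\times U^-$. All singular values of $\gamma|_F$ and $\gamma'|_{F'}$ are $\asymp e^{2t}$, so those of $h|_{F'}$ are $\asymp1$. By Lemma~\ref{lem:proper}, each shadow meets a bounded number of others. Take a maximal family with disjoint shadows.
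\end{proof}

By Lemma~\ref{lem:kraft}, $\nu_t(\Nc)\leq1/c$ for all $t$. By Lemma~\ref{lem:dense}, translates of the interiors of charts cover $\Uc\cap\partial\Sg$. Near a point of $\R_{>0}\Gamma$ boundedness is obvious. Therefore
\begin{equation}\label{eq:bounded}
\sup_{t\in\R}\nu_t(\Kc)<\infty\quad\text{for every compact }\Kc\subset\Uc.
\end{equation}
A {\bf limit measure} is a limit in $C_c(\Uc)^*$ of a sequence $\nu_{t_n}$ with $t_n\to\infty$. It is bi-invariant under $\Gamma$ and concentrated on $\partial\Sg$.

\begin{defn}
An operator $Y\in J\cap\Uc$ is {\bf recurrent} if, for every $F\in\overline{\Gamma Y^+}$ such that $(F,Y^-)$ is good, there are $t_n\to\infty$ and $\gamma_n\in\Gamma$ with $e^{-2t_n}\gamma_n\to Y$ and $\gamma_n^{-1}Y^+\to F$.
\end{defn}

By Lemma~\ref{lem:dense}, $\overline{\Gamma Y^+}$ contains every attracting point of $\Fc$.

\begin{prop}\label{prop:rec}
For every limit measure $\nu$, almost every $Y\in J\cap\Uc$ is recurrent.
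\end{prop}
\begin{proof}
Fix a chart and $T>0$. Let $\Kc$ be a compact subset of $J$ in the interior of $\Nc$, and put $\Kc^+:=\{Y^+:Y\in\Kc\}$. Suppose that $\Kc^+$ misses the shadow of every element of $\bigcup_{t\geq T}\Gamma_t(\Nc)$. We claim that $\nu(\Kc)=0$.

Assume not. Given a neighborhood $O$ of $\Kc^+$, choose an open set $\Oc$ with $\Kc\subset\Oc\subset\Nc$, so small that the shadows of the elements of $\Gamma_t(\Oc)$ lie in $O$. We have $\nu_t(\Oc)\geq\nu(\Kc)/2$ for some $t\geq T$. Lemma~\ref{lem:kraft}(b) gives a finite family with disjoint shadows in $O$ and $\sum\|\gamma\|^{-\delta/2}\geq c\,\nu(\Kc)/2$. The union of these shadows is compact and misses $\Kc^+$. So we may repeat the construction with a smaller $O$ that avoids all the shadows chosen so far. After enough repetitions we contradict Lemma~\ref{lem:kraft}(a). This proves the claim.

The good elements of $J\cap\Sg$ are covered by the interiors of countably many charts with $U$ and $\Nc$ of arbitrarily small diameter. So for almost every good $Y$ there are sequences with $e^{-2t_n}\gamma_n\to Y$ and $\gamma_n^{-1}Y^+\to Y^+$. By invariance, for almost every $Y\in J\cap\Uc$ this holds for all its good translates $hY$. Replacing $\gamma_n$ by $h^{-1}\gamma_n$ gives the required property for $F=hY^+$. A diagonal argument gives it for the other $F$.
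\end{proof}

\section{Homogeneity of limit measures}\label{sec:hom}

In this section we prove that limit measures are homogeneous. We also obtain an extra invariance, which will be needed in Section~\ref{sec:orbits}.

Let $\nu$ be a limit measure and $J$ a stratum. Decompose $\nu|_J$ into ergodic components for the left action of $\Gamma$ \cite{GS}. This action preserves kernels. So almost every component $\omega$ is an invariant Radon measure, carried by recurrent operators, on a space of the form
\[ \Xc:=\{Y\in J: Y^-=F^-\text{ and }hY\text{ is good for some }h\in\Gamma\}, \]
where $F^-\in\Fc^-$ depends on $\omega$. View elements of $\Xc$ as injective maps $W/F^-\to W$. The positive scalars and the stabilizer of $F^-$ in $G$ induce on $W/F^-$ a copy of $\bar L$. This group acts freely and properly on $\Xc$ on the right, commuting with $\Gamma$.

\begin{thm}\label{thm:hom}
Almost every component $\omega$ is homogeneous and invariant under $S_+$ and $S_-$. In particular, every limit measure is homogeneous.
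\end{thm}

Let $H\leq\bar L$ be the closed subgroup of elements that multiply $\omega$ by a constant. We first produce elements of $H$, and then identify enough of its Lie algebra.

\subsection{A covering lemma}
Let $g$ be axial. Choose a Riemannian metric on $\Fc$ for which $g$ is a $\varrho$-contraction near $g^+$, with $\varrho<1$. Let $U_\eps$ be the closed ball of radius $\eps$ about $g^+$.

\begin{lem}\label{lem:cover}
Fix a chart with $g^+$ in the interior of $U$. There are $D,\eps_0>0$ with the following property. For all $\eps\leq\eps_0$ and all open $\Oc\subset\Nc$, there is $\Sigma\subset\bigcup_t\Gamma_t(\Oc)$ such that:
\begin{itemize}
\item $Y^+\in\bigcup_{\gamma\in\Sigma}\gamma U_\eps$ for every recurrent $Y\in\Oc\cap J$;
\item no point belongs to more than $D$ of the sets $\gamma gU_\eps$, $\gamma\in\Sigma$.
\end{itemize}
\end{lem}
\begin{proof}
List $\bigcup_t\Gamma_t(\Oc)$ in order of non-decreasing norm. Discard $\gamma'$ whenever $\gamma'U_\eps\subset\gamma U_\eps$ for an earlier $\gamma$, and let $\Sigma$ be what remains. The first property follows from recurrence.

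Suppose that $\gamma$ precedes $\gamma'$ in $\Sigma$ and that $\gamma gU_\eps$ meets $\gamma'U_\eps$. It suffices to show that, for small $\eps$, the element $h=\gamma^{-1}\gamma'$ lies in a finite set independent of $\eps$ and $\Oc$. Otherwise there are such elements $h_n=\gamma_n^{-1}\gamma_n'\to\infty$ with $\eps_n\to0$.

As in Lemma~\ref{lem:kraft}, $h_n$ maps a pair $(F_n,F_n^-)\in U_{\eps_n}\times U^-$ into $gU_{\eps_n}\times U^-$. Its singular values on $F_n$ are comparable to $e^{2T_n}:=\|\gamma_n'\|/\|\gamma_n\|\geq1$. Apply Lemma~\ref{lem:proper} and pass to a subsequence. We get $T_n\to\infty$ and $e^{-2T_n}h_n\to Z=A\boxtimes B\in\partial\Sg$. Moreover $Zg^+=g^+$, and $A$ vanishes on $V_{F'}$, where $F'=\lim F_n^-$.

Since $(g^+,F')$ is good, $A$ maps some point of $\cone$ into $V_{g^+}$. Lemma~\ref{lem:axial}(c) gives $\im A=V_{g^+}$. For a positive form $\psi$, the form $\psi\circ B$ is positive and vanishes on $\im A$. So the same lemma gives $\im\tp B\subset V^*_{g^+}$. Thus $Z$ has image $g^+$ and is injective on $g^+$.

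It follows that the maps $h_n$ of $\Fc$ converge in the $C^1$ topology, near $g^+$, to a constant. For large $n$ they are $\frac{1-\varrho}2$-Lipschitz on $U_{\eps_n}$. Since $h_nF_n\in U_{\varrho\eps_n}$, we get $h_nU_{\eps_n}\subset U_{\eps_n}$. But then $\gamma_n'$ would have been discarded.
\end{proof}

\subsection{Quasi-invariance}
For an axial $g$ with $(g^+,F^-)$ good, let $l(g)\in\bar L$ be the automorphism of $W/F^-\cong g^+$ given by $g|_{g^+}$. Thus $Yl(g)=Yg\iota$, where $\iota$ is the projection onto $g^+$ along $F^-$. Such elements $g$ exist, by Lemma~\ref{lem:axial}(a).

\begin{lem}\label{lem:quasi}
For every such $g$, we have $l(g)\in H$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:dense}, every recurrent element of $\Xc$ has a translate in the interior of a chart as in Lemma~\ref{lem:cover}. Let $\Kc\subset\Xc$ be a compact set of recurrent operators in the interior of such a chart. We show that $\omega(\Kc)\lesssim\omega(\Kc l(g))$. This gives $\omega\ll\omega(\,\cdot\,l(g))$. Both measures are invariant and ergodic, so they are then proportional.

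Let $\eps$ be small, and let $\{Y_i\}$ be a maximal $\eps$-separated subset of $\Kc$. Apply Lemma~\ref{lem:cover} to the ball of radius $2\eps$ about $Y_i$ in $\Sg$ to get $\Sigma_i$. For $Y\in\Kc$, choose measurably an index $i$ with $\|Y-Y_i\|\leq\eps$, and $\gamma\in\Sigma_i$ with $Y^+\in\gamma U_\eps$. Set $\Psi(Y):=\gamma g\gamma^{-1}Y$.

Some multiple $Z$ of $\gamma$ lies in $\Nc$ and equals $Y+O(\eps)$. The operator $Y':=Z^{-1}Y$ has its image in $U_\eps$, so it is bounded. It satisfies $YY'=Y+O(\eps)$, and therefore $Y'=\iota+O(\eps)$. Hence
\[ \Psi(Y)=ZgY'=Yl(g)+O(\eps). \]
So $\Psi(Y)$ determines $Y$ up to $O(\eps)$, which leaves boundedly many choices of $i$. For each $i$ there are at most $D$ choices of $\gamma$, since $\Psi(Y)^+\in\gamma gU_\eps$. Thus the fibers of $\Psi$ have size bounded independently of $\eps$. As $\Psi$ is piecewise a translation by $\Gamma$, the measure $\omega(\Kc)$ is at most a constant times the measure of the $O(\eps)$-neighborhood of $\Kc l(g)$. Let $\eps\to0$.
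\end{proof}

\begin{lem}\label{lem:algebraic}
The Lie algebra $\mf h$ of $H$ contains $\R\id\oplus\,\mf s_+\oplus\mf s_-$.
\end{lem}
\begin{proof}
Fix $g$ as above. After conjugating in $G$, we may assume that $(g^+,g^-)=(E,\ker\pr)$, and we identify $W/F^-$ with $E$ by $\iota$.

Let $h\in\Gamma$ be such that $(hg^+,g^-)$ is good. By Lemmas~\ref{lem:axial}(b) and~\ref{lem:quasi}, $H$ contains $l(g^nh)=\iota g^nhj_n$ for large $n$. Here $j_n\colon E\to(g^nh)^+$ is the inverse of $\iota$, and it tends to the identity. By the eigenvalue gap,
\[ l(g)^{-n}\iota g^n=\pr+l(g)^{-n}\iota g^n(1-\pr)\longrightarrow\pr. \]
Hence $\pr h\pr=\lim l(g)^{-n}l(g^nh)\in H$. These $h$ are Zariski-dense in $G$ by Lemma~\ref{lem:dense}. So $\bar L$ normalizes $\mf h$, which is therefore an ideal of $\bar{\mf l}$.

Let $\psi$ be a rational representation of $\bar L$ that is trivial on the identity component $H^0$. Define a rational map on $G$ by $\theta(h):=\psi(\pr h\pr)$. Take $h_1,h_2\in\Gamma$ with $h_1^{-1}g^-$ close to $g^-$ and $h_2g^+$ close to $g^+$. The previous paragraph applies to $h_1$, $h_2$ and $h_1h_2$. So $H$ contains the cross-ratio
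\[ (\pr h_1\pr)^{-1}(\pr h_1h_2\pr)(\pr h_2\pr)^{-1}. \]
This map projects $E$ onto $h_2g^+$ along $g^-$, and then back onto $E$ along $h_1^{-1}g^-$. It is close to the identity, so it lies in $H^0$. Thus $\theta(h_1h_2)=\theta(h_1)\theta(h_2)$. By Lemma~\ref{lem:dense} these pairs are Zariski-dense in $G\times G$. Hence $\theta$ is a local homomorphism, and $d\theta$ is a representation of $\mf g$.

If $\id\notin\mf h$, then $\mf h$ is semisimple, and we may take $\psi=\det$. Then $d\theta=0$, because $\mf g$ is semisimple. But the grading element of $P$ acts on $E$ by its largest eigenvalue on $W$, which is positive. This contradiction shows that $\id\in\mf h$.

Now let $\psi$ be the adjoint representation on $\bar{\mf l}/\mf h$. The ideal $\ker d\theta$ contains $\mf n$ and $\mf n^-$, so its Killing-orthogonal ideal $\mf g'$ lies in $\mf l$. A simple ideal of $\mf l$ lies either in $\ker d\theta$ or in $\mf g'$. In the second case it is an ideal of $\mf g$, so by irreducibility it kills no non-zero vector of $V$ or $V^*$. Hence $\mf s_\pm\subset\ker d\theta$, which gives $\mf s_\pm=[\mf s_\pm,\mf s_\pm]\subset\mf h$.
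\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
The group $H$ scales $\omega$ by a continuous positive character, which is trivial on the semisimple groups $S_\pm$. Since $H$ contains the positive scalars, $\tau_s\omega=e^{a(\omega)s}\omega$ for some $a(\omega)\in\R$. For compact $\Kc\subset J\cap\Uc$, the integral of $e^{a(\omega)s}\omega(\Kc)$ over the components is $\tau_s\nu(\Kc)$. By \eqref{eq:bounded}, this is bounded for $s\in\R$. So $a(\omega)=0$ almost everywhere.
\end{proof}

\section{Convergence on the visible set}\label{sec:conv}

In this section we prove that there is only one limit measure. The idea is to build a flow from the difference of two of them, and to read $\nu_t$ off its correlations.

\begin{thm}\label{thm:conv}
As $t\to\infty$, the measures $\nu_t$ converge in $C_c(\Uc)^*$ to a homogeneous measure $\nu$.
\end{thm}

\begin{proof}
Suppose that $\nu'\neq\nu''$ are limit measures. Put $\sigma:=\nu'-\nu''$ and $\lambda:=|\sigma|$. The measure $\lambda$ is bi-invariant, and it is homogeneous by Theorem~\ref{thm:hom}. Choose $Z_0=A_0\boxtimes B_0\in\supp\lambda$ of maximal rank $r$. After translating, we may assume that $Z_0$ is good.

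{\bf The flow.} Let $\mathcal P$ be the set of $(X,Y)\in(\Uc\cap\partial\Sg)^2$ with $B_Xo+A_Yo\in\cone$. Let $\gamma\in\Gamma$ act on it by $(X\gamma^{-1},\gamma Y)$. On $\mathcal P$ we have $A_XA_Yo=A_X(B_Xo+A_Yo)\neq0$. So
\[ (X,Y)\longmapsto|A_XA_Yo|\,B_Xo+A_Yo \]
defines a continuous map $\mathcal P\to\Omega$. It is equivariant, so the action on $\mathcal P$ is proper. The flow $(X,Y)\mapsto(e^{-2t}X,e^{2t}Y)$ commutes with $\Gamma$ and preserves $\lambda\otimes\lambda$. It therefore acts unitarily on $L^2(\mathcal P/\Gamma)$.

Fix small open neighborhoods $\Oc_1$ of $(Z_0,Z_0^2)$ and $\Oc_2$ of $(Z_0^2,Z_0)$ in $\Sg^2$. Let $f_i\in C_c(\Oc_i)$. The correlation of $\bar f_1$ and $\bar f_2$ at time $t$ is
\[ C(t)=\sum_{\gamma\in\Gamma}\iint f_1(X,Y)\,f_2(e^{-2t}X\gamma,e^{2t}\gamma^{-1}Y)\,d\lambda(X)\,d\lambda(Y). \]
Substituting $e^{-2t}\gamma Y$ for $Y$ produces a factor $e^{-\delta t}$. Thus
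\[ C(t)=\int\Phi\,d\nu_t,\qquad\Phi(Z):=\iint f_1(X,ZY)\,f_2(XZ,Y)\,d\lambda(X)\,d\lambda(Y). \]

{\bf Compactness.} We claim that the conditions $q(Z)\leq1$, $(X,ZY)\in\Oc_1$ and $(XZ,Y)\in\Oc_2$ confine $Z\in\Sg$ to a compact subset of $\Uc$.

Write $Z=A\boxtimes B$, scaled so that $AA_Y$ is close to $A_0^2$ and $B_YB$ is close to $B_0^2$. For some $b>0$, the map $b^{-1}A_XA$ is close to $A_0^2$ and $bBB_X$ is close to $B_0^2$. Computing $A_XAA_Y$ in two ways shows that $b$ is close to $1$. By \eqref{eq:powers}, the three vectors
\[ A_Yo+BB_Xo,\qquad AA_Yo+B_Xo,\qquad AA_Yo+BB_Xo \]
lie in a fixed compact subset of $\cone$. The image of the first under $A$ is $AA_Yo+q(Z)B_Xo$, which is bounded. So $A$ is bounded, by \eqref{eq:pos}. The second vector bounds $B$ in the same way. The third is at most a constant times $Ao+Bo$. This proves the claim.

{\bf The mean ergodic theorem.} Let $\nu_{t_n}\to\nu'$. By the claim and by homogeneity, $C(t_n+s)\to\int\Phi\,d\nu'$ for every $s$. By the mean ergodic theorem, $\frac1T\int_0^TC(t+s)\,ds$ converges as $T\to\infty$, uniformly in $t$, to a constant. By dominated convergence this constant is $\int\Phi\,d\nu'$. The same holds for $\nu''$, so $\int\Phi\,d\sigma=0$.

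Let $\mathcal T$ be the set of $(X,Z,Y)\in(\supp\lambda)^3$ such that $(X,ZY,XZ,Y)\in\Oc_1\times\Oc_2$. Since $f_1$ and $f_2$ were arbitrary, the map $(X,Z,Y)\mapsto(X,ZY,XZ,Y)$ sends the finite signed measure $(\lambda\otimes\sigma\otimes\lambda)|_{\mathcal T}$ to zero.

This map is injective on $\mathcal T$. Indeed, $XZY$ is close to $Z_0^3$, so it has rank at least $r$, while $Z$ has rank at most $r$. Hence $\im Z=\im ZY$ and $X$ is injective on this space, so $Z$ can be recovered from $XZ$. It follows that $\lambda\otimes\sigma\otimes\lambda$ vanishes on $\mathcal T$. But $\mathcal T$ is a neighborhood of $(Z_0,Z_0,Z_0)$ in the support of this measure, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(i)]
Let $\nu_{x,y}$ be the image under $Z\mapsto(A_Zy,B_Zx)$ of the restriction of $\nu$ to $\{|Z|_{x,y}\leq1\}$. Above a compact subset of $\Vis$, the shell $\{e^{-2j-2}\leq|Z|_{x,y}\leq e^{-2j}\}$ is compact in $\Uc$. By \eqref{eq:bounded}, its $\nu_t$-measure is $O(e^{-\delta j})$, uniformly in $t$. The level sets of $|Z|_{x,y}$ are $\nu$-null by homogeneity. So the convergence follows from Theorem~\ref{thm:conv}.
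\end{proof}

\section{Equidistribution of group orbits}\label{sec:orbits}

From now on $\nu$ is the measure of Theorem~\ref{thm:conv}. In this section we control the mass of $\nu_t$ outside compact subsets of $\Uc$.

\begin{thm}\label{thm:mass}
\begin{enumerate}[(a)]
\item If $0<\nu(\Bc)<\infty$, then for every $\eps>0$ there is a compact $\Kc\subset\Uc$ with $\nu_t(\Bc\smallsetminus\Kc)\leq\eps$ for all $t$.
\item If $S\Omega/\Gamma$ carries a finite non-zero Sullivan measure, then $0<\nu(\Bc)<\infty$.
\end{enumerate}
\end{thm}

In case (a) it follows that $\nu_t\to\nu$ in $C_c(\Sg)^*$ and $\nu^t_{x,y}\to\nu_{x,y}$ in $C(\overline\Omega{}^2)^*$. If $\nu(\Bc)=\infty$, then $e^{-\delta t}\cnt_{x,y}(t)\to\infty$ by lower semicontinuity. So Theorem~\ref{thm:mass} implies Theorems~\ref{thm:A}(i) and~\ref{thm:B}(ii), and one direction of Theorem~\ref{thm:B}(iii).

\subsection{No loss of mass}

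\begin{lem}\label{lem:AMS}
Let $Z_0\in J\cap\Sg$ be good, and let $U\times U^-$ be a compact neighborhood of $(Z_0^+,Z_0^-)$ made of good pairs. Put $\Gamma':=\{\gamma\in\Gamma:\gamma U\subset U,\ \gamma^{-1}U^-\subset U^-\}$. Then finitely many sets $a\Gamma'b$, with $a,b\in\Gamma$, cover $\Gamma$.
\end{lem}
\begin{proof}
It suffices to show that every sequence $(\gamma_n)$ in $\Gamma$ has a subsequence in one such set. Embed $\Fc$ in the projective space spanned by its Pl\"ucker image. Along a subsequence, the normalized matrices of $\gamma_n$ on this space have a non-zero limit. So $\gamma_n$ converges locally uniformly, on a non-empty Zariski-open set $O\subset\Fc$, to a rational map $\theta$. Likewise we may assume that $\gamma_n^{-1}\to\theta^-$ on $O^-\subset\Fc^-$.

Take an axial $g$ with $(g^+,g^-)$ in the interior of $U\times U^-$. Consider the following conditions on $(a,b)\in G\times G$:
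\begin{itemize}
\item $bg^+\in O$, and $a\theta(bg^+)$ is opposite to $g^-$;
\item $a^{-1}g^-\in O^-$, and $b^{-1}\theta^-(a^{-1}g^-)$ is opposite to $g^+$.
\end{itemize}
Each defines a non-empty Zariski-open set, so both hold for some $a,b\in\Gamma$. For $k$ large and fixed, we then have $g^ka\gamma_nbg^k\in\Gamma'$ for all large $n$.
\end{proof}

Since the strata cover $\partial\Sg$, the next proposition implies Theorem~\ref{thm:mass}(a).

\begin{prop}\label{prop:tight}
Suppose that $0<\nu(J\cap\Bc)<\infty$ for one stratum $J$. Then the conclusion of Theorem~\ref{thm:mass}(a) holds. In particular $\nu(\Bc)<\infty$.
\end{prop}
\begin{proof}
Choose a good $Z_0\in J$ in the support of $\nu|_J$, and take $U$, $U^-$, $\Gamma'$ as in Lemma~\ref{lem:AMS}. Let $\Nc_0$ be a compact neighborhood of $Z_0$ in $J\cap\Sg$ whose elements have their flags in $U\times U^-$. By the lemma, it suffices to treat the operators $Z=e^{-2t}\gamma$ with $\gamma\in\Gamma'$ and $\|Z\|\leq C$, for a fixed $C$.

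For given $t$, the sets $Z\Nc_0$ have bounded multiplicity. Indeed, suppose that $\gamma Y=\gamma'Y'$ with $Y,Y'\in\Nc_0$. Then $h=\gamma^{-1}\gamma'$ maps $(Y'^+,\gamma'^{-1}Z_0^-)$ to $(Y^+,\gamma^{-1}Z_0^-)$. Since $hY'=Y$, its singular values on $Y'^+$ are $\asymp1$, and Lemma~\ref{lem:proper} applies.

The sets $\Nc_0Z$ also have bounded multiplicity. If $X\gamma=X'\gamma'$, then $h=\gamma'\gamma^{-1}$ maps $(\gamma Z_0^+,X^-)$ to $(\gamma'Z_0^+,X'^-)$. The relation $X'h=X$ bounds its singular values on $\gamma Z_0^+$ above and below.

All these sets have $\nu$-measure $e^{-\delta t}\nu(\Nc_0)$ and lie in $J\cap C'\Bc$ for a fixed $C'$. Choose a compact $\Kc_1\subset J\cap\Uc$ with $\nu(J\cap C'\Bc\smallsetminus\Kc_1)\leq\eps$. Then all but $O(\eps e^{\delta t})$ of our operators $Z$ admit $X,Y\in\Nc_0$ with $ZY\in\Kc_1$ and $XZ\in\Kc_1$.

For such $Z$ we have $(ZY)^+\in U$ and $(XZ)^-\in U^-$. By \eqref{eq:span} and compactness, $A_{ZY}o+B_{XZ}o$ lies in a compact subset of $\cone$ depending only on $\Kc_1$. This vector is at most a constant times $A_Zo+B_Zo$, because $X,Y,Z$ are bounded and $ZY,XZ$ are bounded away from zero. So $Z$ lies in a compact set of straight operators that does not depend on $t$.
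\end{proof}

\subsection{Conical points}
For $\xi\in\partial\Omega$, let $V_\xi$ be the span of $\{u:0\leq u\leq\xi\}$. Let $V_\xi^*$ be the span of the positive forms vanishing at $\xi$, and put $E_\xi:=V_\xi\otimes V_\xi^*$.

\begin{lem}\label{lem:conical}
Let $v\in S\Omega$ have forward endpoint $\xi$. Suppose that $t_n\to\infty$ and that $d(\gamma_no,\pi\phi^{t_n}v)$ is bounded. Then $(e^{-2t_n}\gamma_n)$ is relatively compact in $\Sg$, and each of its limits has image $E_\xi$.
\end{lem}
\begin{proof}
Write $\pi\phi^tv=e^t\xi+e^{-t}\eta$. Choose lifts such that $\tilde\gamma_no$ lies between two fixed positive multiples of $e^{t_n}\xi+e^{-t_n}\eta$. Then $A_n=e^{-t_n}\tilde\gamma_n$ is bounded. So is $B_n=e^{-t_n}\tilde\gamma_n^{-1}$, because $o\leq Ce^{t_n}\tilde\gamma_no$. The product of their norms is $\asymp1$. Let $A,B$ be limits along a subsequence. Then $Ao$ lies between two positive multiples of $\xi$, so $\im A\subset V_\xi$.

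If $0\leq u\leq\xi$, then $e^{t_n}\tilde\gamma_n^{-1}u$ is bounded, and $A_n$ maps it to $u$. Hence $\im A=V_\xi$. Since $BA=0$, we have $B\xi=0$, so $\im\tp B\subset V_\xi^*$. Finally, let $\varphi$ be a positive form vanishing at $\xi$. The forms $\psi_n=e^{t_n}\varphi\circ\tilde\gamma_n$ are bounded, and $\psi_n\circ B_n=\varphi$. So $\im\tp B=V_\xi^*$.
\end{proof}

In this situation $E_\xi$ belongs to the flag manifold $\Fc$ of a unique stratum $J$. We say that $\xi$ is {\bf conical of type $J$}. We write $\check J$ for the image of $J$ under the involution.

\begin{lem}\label{lem:positive}
Suppose that a conformal density $\mu$ has finite non-zero Sullivan measure. Then there is a stratum $J$ with $\nu(J)>0$ such that $\mu_o$ gives positive mass both to the conical points of type $J$ and to those of type $\check J$.
\end{lem}
\begin{proof}
Choose a compact $Q\subset S\Omega$ with $m(Q)>0$, so small that $[v^+,w^-]$ meets $\Omega$ for all $v,w\in Q$. Choose $R$ with $\pi Q\subset B(o,R)$. By Poincar\'e recurrence, almost every $v\in Q$ returns to $\Gamma Q$ at arbitrarily large positive and negative times. For such $v$, Lemma~\ref{lem:conical} shows that the sets
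\[ \{e^{-2t}\gamma:d(\gamma o,\pi\phi^tv)\leq R\} \]
accumulate, as $t\to\infty$, on a non-empty compact subset of one stratum. By Egorov's theorem we may shrink $Q$ so that they approach a fixed compact subset of a fixed stratum $J$, uniformly in $v\in Q$. We arrange the same for $\phi^{-t}$, with a stratum $J'$. All forward endpoints of $Q$ then have type $J$, and all backward endpoints have type $J'$. Since $m(Q)>0$, both sets of endpoints have positive $\mu_o$-measure.

Let $\Sigma_t:=\{\gamma:\phi^tQ\cap\gamma Q\neq\varnothing\}$. As $t\to\infty$, the sets $e^{-2t}\Sigma_t$ accumulate on a compact set $\mathcal A\subset J$ with $\check{\mathcal A}\subset J'$. For $Z\in\mathcal A$, the proof of Lemma~\ref{lem:conical} gives $A_Zo\geq cv^+$ and $B_Zo\geq cw^-$ for some $v,w\in Q$ and $c>0$. So $\mathcal A\subset\Uc$.

If $v\in Q\cap\phi^{-t}\gamma Q$, every horofunction $\beta$ above $v^+$ satisfies $\beta(o)-\beta(\gamma o)\geq t-2R$. Conformality gives $m(Q\cap\phi^{-t}\gamma Q)\lesssim e^{-\delta t}$. Therefore
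\[ e^{-\delta t}\,\#\Sigma_t\gtrsim\int\overline{\mathbf 1_Q}\cdot\overline{\mathbf 1_Q}\circ\phi^t\,dm_\Gamma. \]
By the mean ergodic theorem, the right-hand side has Ces\`aro limit at least $m(Q)^2/\|m_\Gamma\|$. So the $\nu$-measures of the compact neighborhoods of $\mathcal A$ are bounded below, and $\nu(\mathcal A)>0$. In particular $\mathcal A$ is non-empty, so $J'=\check J$.
\end{proof}

\subsection{Finiteness}
A conformal density does not bound the $\nu$-mass of $J\cap\Bc$ directly, because a boundary point $\xi$ controls only the factor $V_\xi$ of $E_\xi$. We get a partial bound from each end of the geodesics, and combine the two using the invariance under $S_\pm$.

Every $Z\in J$ can be written as $k\,rl_+l_-l_0\,k'$, with $k,k'\in K$, $r>0$ and $l_\bullet\in S_\bullet$. The numbers $\kappa_\pm(Z):=\|l_\pm\|$ depend only on $Z$, and do so continuously. After complexification $E$ is a tensor product of representations of the three groups. Hence
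\[ \|Z\|=r\,\|l_+\|\,\|l_-\|\,\|l_0\|. \]
On $\bar L$ the functions $\kappa_\pm$ are submultiplicative, and $\kappa_\pm(l^{-1})$ is bounded in terms of $\kappa_\pm(l)$. Multiplying $Z$ on either side by a fixed element of $G$ changes $\kappa_\pm$ by a bounded factor. The involution exchanges the two factors of $E$, up to duality, so $\kappa_\pm(\check Z)=\kappa_\mp(Z)$.

\begin{lem}\label{lem:half}
Suppose that a conformal density gives positive mass to the conical points of type $J$. Then $\nu\{Z\in J\cap\Bc:\kappa_-(Z)\leq2\}<\infty$.
\end{lem}
\begin{proof}
We may assume that $\nu(J)>0$. Take $U\times U^-$ as in Lemma~\ref{lem:AMS}. By Lemma~\ref{lem:dense}, finitely many $\Gamma$-translates of the interior of $U$ cover $\Fc$, and likewise for $U^-$. By invariance and homogeneity, it suffices to bound $\nu(\Kc)$ for each fixed $C$, uniformly over the compact subsets $\Kc$ of
\[ \{Z\in J\cap\Sg:(Z^+,Z^-)\in\operatorname{int}(U\times U^-),\ C^{-1}\leq\|Z\|\leq C,\ \kappa_-(Z)\leq C\}. \]
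The implied constants below do not depend on $\Kc$.

For $F\in U$, let $\pr_F\in J$ be the orthogonal projection onto $F$. For $Z\in\Kc$, passing from $Z$ to $Z\pr_F$ multiplies the $\bar L$-part by an element of a fixed compact set. By continuity, $\Kc$ has a neighborhood $\Oc$ in $\Sg$ such that, for $\gamma\in\Gamma_t(\Oc)$ and $F\in U$,
\[ \|\gamma\|\asymp\|\gamma\pr_F\|\asymp e^{2t},\qquad\kappa_-(\gamma\pr_F)\lesssim1,\qquad\gamma^{-1}U^-\subset U^-. \]

By quasi-invariance, there is a set $\Xi$ of conical points of type $J$ with $\mu_o(\Xi)>0$ and $E_\xi\in U$ for $\xi\in\Xi$. Represent its points by unit vectors. After shrinking $\Xi$, we may assume that a ball of fixed radius about $\xi$ in $V_\xi$ lies in $\overline\cone$, for each $\xi\in\Xi$.

We claim that the sets $\gamma\Xi$, for $\gamma\in\Gamma_t(\Oc)$, have bounded multiplicity. Suppose that $\gamma\xi=\gamma'\xi'$ in $\partial\Omega$, with $\xi,\xi'\in\Xi$. Put $h=\gamma^{-1}\gamma'$, $F=E_\xi$ and $F'=E_{\xi'}$. As before, $h$ maps a pair of $\{F'\}\times U^-$ into $\{F\}\times U^-$. The lift with $\tilde h\xi'=\xi$ maps $\{u:-\xi'\leq u\leq\xi'\}$ onto $\{u:-\xi\leq u\leq\xi\}$. So its singular values on $V_{\xi'}$ are $\asymp1$. This bounds the $S_+$-part and the $S_0$-part of $h\pr_{F'}$. The identity
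\[ \gamma'\pr_{F'}=(\gamma\pr_F)(h\pr_{F'}) \]
bounds its $S_-$-part. Comparing norms in the same identity shows that its scalar part is $\asymp1$. Lemma~\ref{lem:proper} now proves the claim.

By \eqref{eq:shadow}, $\mu_o(\gamma\Xi)\gtrsim e^{-\delta t}$. As $\mu_o$ is finite, we get $\nu_t(\Oc)\lesssim1$, and hence $\nu(\Kc)\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mass}(b)]
Take $J$ from Lemma~\ref{lem:positive}. By Theorem~\ref{thm:hom}, the measure $\nu|_J$ disintegrates along the right orbits of $\R_{>0}S_+S_-$ into multiples of $r^{\delta/2}\frac{dr}r\,dl_+\,dl_-$. Each orbit contains a point $Y$ with $\|Y\|=\kappa_+(Y)=\kappa_-(Y)=1$. At the point $Yrl_+l_-$, we have $\kappa_\pm=\|l_\pm\|$, and the norm is $r\|l_+\|\|l_-\|$. So there is $c\in(0,\infty]$ such that, for all $R_\pm\in[2,\infty]$,
\[ \nu\{Z\in J\cap\Bc:\kappa_+\leq R_+,\ \kappa_-\leq R_-\}=c\,I_+(R_+)\,I_-(R_-), \]
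where $I_\pm(R):=\int_{\{l\in S_\pm:\|l\|\leq R\}}\|l\|^{-\delta/2}\,dl>0$.

Lemma~\ref{lem:half} for $J$ gives $c\,I_+(\infty)I_-(2)<\infty$. The same lemma for $\check J$, with the involution, gives $c\,I_+(2)I_-(\infty)<\infty$. So $c$, $I_+(\infty)$ and $I_-(\infty)$ are all finite, and $\nu(J\cap\Bc)<\infty$. Proposition~\ref{prop:tight} concludes the proof.
\end{proof}

\section{Equidistribution of loops and closed geodesics}\label{sec:loops}

In this section we relate $\nu$ to a Sullivan measure. We no longer assume that $\Gamma$ lies in a connected group $G$, except where we say so.

\subsection{Loops}
Suppose that $0<\nu(\Bc)<\infty$, and fix $y\in\Omega$. For $Y\in\Sg$ put $\beta_Y(x):=\frac12\log|Y|_{x,y}$. If $Y=e^{-2t}\gamma$, then $\beta_Y=d(\cdot,\gamma y)-t$. If $Y\in\partial\Sg$, then $\beta_Y$ is a horofunction above $A_Yy$.

Let $\mu_x$ be the image under $Y\mapsto[\beta_Y]$ of the restriction of $\nu$ to $\{\beta_Y(x)\leq0\}$. By homogeneity,
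\begin{equation}\label{eq:law}
\text{the image of $\nu$ under }Y\mapsto([\beta_Y],\beta_Y(x))\text{ is }\mu_x\otimes\delta e^{\delta a}\,da.
\end{equation}
It follows that $\mu$ is a conformal density. By Theorem~\ref{thm:mass}(a), $e^{-\delta t}\sum_{d(x,\gamma y)\leq t}\dirac_{\gamma y}\to\mu_x$ on the horofunction compactification. Summation by parts shows that Patterson's construction on $\Gamma y$ converges to a multiple of $\mu$. Let $m_\Gamma$ be the Sullivan measure of $\mu$.

\begin{thm}\label{thm:loops}
We have $\delta\|m_\Gamma\|=\|\mu_y\|$, and the conclusion of Theorem~\ref{thm:A}(iii) holds.
\end{thm}

The formulas in Theorem~\ref{thm:A}(ii) are unchanged when $\mu$ is rescaled. So this theorem completes the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}.

\begin{proof}
Let $v_\gamma\in S_y\Omega$ point towards $\gamma y$. Define a measure on $S\Omega/\Gamma$ by
\[ \sigma_{s,t}:=e^{-\delta t}\sum_{t-1<d(y,\gamma y)\leq t}\dirac_{\phi^sv_\gamma}. \]
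Its mass tends to $(1-e^{-\delta})\|\mu_y\|$. We show that $\sigma_{s,t}\to\delta(1-e^{-\delta})m_\Gamma$ in $C_b(S\Omega/\Gamma)^*$ as $s\to\infty$ and $t-s\to\infty$. The first assertion follows by comparing masses. The second follows by averaging over $s\in[0,t]$ and summing over $t,t-1,t-2,\dots$.

{\bf Convergence on compact sets.} For $X,Y\in\Sg$, let $w=w(X,Y)$ be the unit vector on the segment from $A_Xy$ to $A_Yy$ with $\beta_X(\pi w)=0$, when it exists. Let $f\in C_c(S\Omega)$. Writing $X=e^{-2s}\gamma_1$ and $Y=e^{-2(t-s)}\gamma_1\gamma$, we find
\[ \int\bar f\,d\sigma_{s,t}=\iint f(w)\,\mathbf 1_{(-1,0]}\big(\beta_Y(\pi w)\big)\,d\nu_s(X)\,d\nu_{t-s}(Y). \]
The integrand is bounded, has compact support in $\Sg^2$, and is continuous $\nu\otimes\nu$-almost everywhere. So the integral converges to the integral against $\nu\otimes\nu$.

Put $\xi=[\beta_X]$, $\eta=[\beta_Y]$, $a=\beta_X(o)$ and $b=\beta_Y(o)$. For fixed $\xi$ and $\eta$, the number $a$ parametrizes $w$ by arc length, and $u:=\beta_Y(\pi w)=a+b-2\langle\xi,\eta\rangle_o$. By \eqref{eq:law}, the measure $\nu\otimes\nu$ becomes
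\[ \delta^2e^{\delta u}\,e^{2\delta\langle\xi,\eta\rangle_o}\,d\mu_o(\xi)\,d\mu_o(\eta)\,da\,du. \]
So the limit is $\delta(1-e^{-\delta})\int f\,dm$. In particular $m_\Gamma$ is finite.

{\bf Tightness.} Put
\[ Q_\gamma:=\{v\in S\Omega:d(\pi v,y)\leq R,\ d(\pi\phi^tv,\gamma y)\leq R\}. \]
We claim that each $Z_0\in\Uc\cap\supp\nu$ has a neighborhood $\Oc$ such that, for some $R$ and all large $t$, we have $m(Q_\gamma)\gtrsim e^{-\delta t}$ for $\gamma\in\Gamma_t(\Oc)$.

A translation of $Z_0$ only changes $R$, so assume that $Z_0=A\boxtimes B$ is straight. The points $Ay$ and $By$ lie in the support of $\mu_o$, the second because $\nu$ is invariant under the involution. Let $\Xi^+$ and $\Xi^-$ be small neighborhoods of them in $\partial\Omega$. For $\xi\in\Xi^+$ and $\eta\in\Xi^-$, the point $\gamma\xi$ is close to $A^2y$, and $\gamma^{-1}\eta$ is close to $B^2y$. By \eqref{eq:powers}, the line from $\eta$ to $\gamma\xi$ passes within bounded distance of $y$ and of $\gamma y$. For large $t$ it does so in this order, since points within bounded distance of $\gamma y$ stay away from $\Xi^-$. The claim follows from \eqref{eq:shadow} applied to $\Xi^+$.

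By Theorem~\ref{thm:mass}(a), finitely many such neighborhoods account for all but an arbitrarily small part of $\sigma_{s,t}$, for large $t$. For given $t$ and $R$, the sets $Q_\gamma$ have bounded multiplicity.

Crampon's lemma \cite[Lem.\,8.3]{Cra} says that the distance between two straight geodesics at an intermediate time is at most the sum of their distances at the two ends. So $d(\pi\phi^sv,\pi\phi^sv_\gamma)\leq2R+1$ for $v\in Q_\gamma$ and $0\leq s\leq t$. Hence the terms of $\sigma_{s,t}$ that come from our neighborhoods and satisfy $d(\pi\phi^sv_\gamma,\Gamma y)\geq T$ have total mass
\[ \lesssim m_\Gamma\{v:d(\pi v,\Gamma y)\geq T-2R-1\}. \]
This tends to $0$ as $T\to\infty$, uniformly in $s$ and $t$.
\end{proof}

\subsection{Closed geodesics}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $x^\pm\in\partial\Omega$ be the endpoints of a biproximal axis that meets $\Omega$. By Lemma~\ref{lem:dense}, every point of $\overline\Omega$ has translates close to $x^+$ and translates close to $x^-$. So all pairs are visible, $\Uc=\Sg$, and $\nu(\Bc)<\infty$. The first assertion now follows from Theorem~\ref{thm:B}. Assume from now on that $\nu\neq0$. In the next two steps we pass to a finite-index subgroup as in Section~\ref{sec:hg}.

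{\bf Almost every operator has rank one.} Let $Y$ be recurrent and put $\eta=B_Yo$. Suppose that $\dim V_{Y^+}\geq2$, and let $u\neq0$ be a boundary point of the cone $V_{Y^+}\cap\overline\cone$ in $V_{Y^+}$. Some translate of $x^+$ is joined to $\eta$ through $\Omega$. So Lemma~\ref{lem:dense} gives $h\in\Gamma$ such that $\tilde hu+\eta\in\cone$ and $F:=hY^+$ is opposite to $Y^-$. Then $(F,Y^-)$ is good.

Take $t_n$ and $\gamma_n$ as in the definition of recurrence. Then $e^{2t_n}\gamma_n^{-1}Y$ converges to the projection onto $F$ along $Y^-$, which therefore lies in $\Sg$. Its first factor is a multiple of a positive projection onto $V_F$ that kills $\eta$. This projection maps $\cone$ into the relative interior of $V_F\cap\overline\cone$. But it sends $\tilde hu+\eta$ to the boundary point $\tilde hu$, a contradiction. So $A_Y$ has rank one almost everywhere. By the involution, so does $B_Y$.

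{\bf The limit is a product.} There is only one stratum of rank-one operators, namely the one for which $E$ is the highest weight line. Write $Y=w\otimes w^*$, with $w\in W$ and $w^*\in W^*$. Each ergodic component $\omega$ can then be seen as a homogeneous $\Gamma$-invariant measure on the vectors $w$. Equivalently, it is a finite measure $\bar\omega$ on $\Fc$ with
\[ \bar\omega(\gamma O)=\int_O\|\gamma|_F\|^{-\delta/2}\,d\bar\omega(F). \]

Let $\omega,\omega'$ be two components. Take $g$, a chart and $\eps=\eps_0$ as in Lemma~\ref{lem:cover}. The attracting point $g^+$ lies in the support of $\bar\omega'$. So for $\gamma\in\Gamma_t(\Nc)$,
\[ \bar\omega(\gamma U_\eps)\lesssim e^{-\delta t}\lesssim\bar\omega'(\gamma gU_\eps). \]
Let $\Kc$ be a compact set of recurrent operators in the interior of $\Nc$. Applying Lemma~\ref{lem:cover} to smaller and smaller neighborhoods of $\Kc$ gives $\bar\omega(\Kc^+)\lesssim\bar\omega'(\Kc^+)$. Hence $\omega\ll\omega'$, and by ergodicity the two are proportional. So $\nu$ is the image of a product measure under $(w,w^*)\mapsto w\otimes w^*$. This property survives the sum over right cosets, so it holds for the original group.

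For $Z=w\otimes w^*$, the number $|Z|_{x,y}$ is a function of $(w,x)$ times a function of $(w^*,y)$. The classes $\xi=[\beta_Z]$ and $\eta=[\beta_{\check Z}]$ depend only on the lines spanned by $w$ and $w^*$ respectively. By homogeneity, their joint distribution under $\nu$ on $\{|Z|_{x,y}\leq1\}$ is a product, and $\mu$ depends on the chosen orbit only through a scalar. By the involution, this product is a multiple of $\mu_x\otimes\mu_y$. Theorem~\ref{thm:A}(ii) identifies it as $\mu_x\otimes\mu_y/(\delta\|m_\Gamma\|)$. This is the first half of \eqref{eq:BZ}.

{\bf Closed geodesics.} Let $\mathrm{sp}(Z)$ be the spectral radius, so that $\mathrm{sp}(\gamma)=e^{2\ell(\gamma)}$. Let $Z$ have rank one. If $Z^2\neq0$, then every $\gamma$ with a multiple close to $Z$ is biproximal, with endpoints close to $B_Zo$ and $A_Zo$. If $Z^2=0$, then $Z$ is not straight, and for such $\gamma$ the difference $d(o,\gamma o)-\ell(\gamma)$ is large. In that case $\gamma$ has no axis near $o$.

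If $Z$ is straight and $p$ lies on the line from $B_Zo$ to $A_Zo$, then $|Z|_{p,p}=\mathrm{sp}(Z)$ by continuity. This gives
\[ \mathrm{sp}(Z)=e^{-4\langle\xi,\eta\rangle_o}\,|Z|_{o,o}. \]
So on the straight operators with $\mathrm{sp}(Z)\leq1$, the distribution of $(\xi,\eta)$ is $e^{2\delta\langle\xi,\eta\rangle_o}\mu_o\otimes\mu_o/(\delta\|m_\Gamma\|)$. Elements whose axis meets a fixed compact set satisfy $d(o,\gamma o)=\ell(\gamma)+O(1)$. The convergence $\nu_t\to\nu$ therefore gives
\[ \delta e^{-\delta t}\sum_{\ell(\gamma)\leq t}\Leb_\gamma\longrightarrow\frac m{\|m_\Gamma\|}\quad\text{in }C_c(S\Omega)^*. \]
Here $\gamma$ runs over the biproximal elements with axis in $\Omega$, and $\Leb_\gamma$ is the length measure on the oriented axis.

We finish as in \cite{Rob} and \cite[\S6]{BZ}. On the quotient, the left-hand side is $\delta e^{-\delta t}\sum_c\lfloor t/\ell(c)\rfloor\,\ell(c)\,\dirac_c$. In particular, on a compact set, the geodesics of length at most $(1-\eps)t$ have total $\dirac_c$-mass $O(e^{\delta(1-\eps)t})$, so they are negligible. For the others, the weight $\lfloor t/\ell(c)\rfloor\ell(c)$ lies between $(1-\eps)t$ and $t$. Letting $\eps\to0$ gives the second half of \eqref{eq:BZ}.
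\end{proof}

\section{Examples}\label{sec:eg}

\begin{eg}\label{eg:quartic}
Let a cocompact Fuchsian group act on the domain of positive binary quartic forms. The axis of a hyperbolic element joins $X^4$ to $Y^4$, in suitable coordinates, so it meets the domain. The segment from $X^4$ to $X^2Y^2$ lies in the boundary, so there is no rank-one element. Along an orbit, $d$ differs from a multiple of the hyperbolic distance by a bounded amount, so $\cnt_{x,y}(t)\asymp e^{\delta t}$. By Theorem~\ref{thm:C}, both statements in \eqref{eq:BZ} hold.
\end{eg}

For the next two constructions, take cones $\cone_i\subset V_i$, and let $\cone\subset V_1\otimes V_2$ be the interior of the convex hull of the pure tensors of $\cone_1\otimes\cone_2$. Testing against products of positive forms shows that $M$ is multiplicative on pure tensors. So
\[ d(x_1\otimes x_2,y_1\otimes y_2)=d(x_1,y_1)+d(x_2,y_2). \]
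If the groups $\Gamma_i\leq\Aut(\Omega_i)$ are discrete and strongly irreducible, then so is $\Gamma_1\times\Gamma_2$.

\begin{eg}\label{eg:product}
Let $\Gamma_2\leq\Aut(\Omega_2)$ be any strongly irreducible discrete group. Let $\Gamma_1$ be a cocompact lattice of $\SO(k,1)^0$, with $k-1>\delta(\Gamma_2)$. Then $\Gamma_1\times\Gamma_2$ has $\delta=k-1$. Take $x=x_1\otimes x_2$ and $y=y_1\otimes y_2$. By dominated convergence, the limit of $\nu^t_{x,y}$ is the sum over $\gamma\in\Gamma_2$ of the images of $e^{-\delta d(x_2,\gamma y_2)}\nu_{x_1,y_1}$ under
\[ (\xi,\eta)\longmapsto(\xi\otimes\gamma y_2,\ \eta\otimes\gamma^{-1}x_2). \]
These pairs are visible. So there is a finite non-zero Sullivan measure, by Theorem~\ref{thm:B}(iii). The limit is not a product measure. Hence, by Theorem~\ref{thm:C}, no biproximal axis meets the domain.
\end{eg}

\begin{prop}\label{prop:counter}
There is a strongly irreducible discrete group preserving a domain of $\proj(\R^{27})$ such that
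\[ \liminf_{t\to\infty}e^{-\delta t}\cnt_{o,o}(t)=0\qquad\text{and}\qquad\limsup_{t\to\infty}e^{-\delta t}\cnt_{o,o}(t)=\infty. \]
\end{prop}
\begin{proof}
Let $\Pi\leq\SO(2,1)^0$ be a closed surface group. For $\Delta\leq\Pi$, let $\Delta^3$ act on $(\R^3)^{\otimes3}$. Let $n_\Delta(t)$ be $e^{-t}$ times its counting function at a fixed pure tensor $o=z\otimes z\otimes z$. We measure displacement in $\Pi$ at $z$.

If $\Delta$ is finitely generated of infinite index, then $\delta(\Delta)<1$, so $n_\Delta(t)\to0$. Suppose instead that $\Delta$ is the kernel of a surjection onto $\Z$ from a finite-index subgroup of $\Pi$. Then its orbit in the hyperbolic plane has counting function asymptotic to $ce^t/\sqrt t$ \cite{PS,OP}. A triple convolution gives $n_\Delta(t)\gtrsim t^2\cdot t^{-3/2}\to\infty$.

We build an increasing sequence of finitely generated subgroups $\Delta_k$ of infinite index, starting from a Schottky subgroup. Given $\Delta_k$, choose $t_k\geq t_{k-1}+1$ with $n_{\Delta_k}(t_k)\leq1/k$. By Scott's theorem \cite{Sco}, $\Delta_k$ is an intersection of finite-index subgroups. So it lies in a finite-index subgroup $\Pi_k$ with the same elements of displacement at most $t_k$. We take the index so large that the first Betti number of $\Pi_k$ exceeds the number of generators of $\Delta_k$. Then $\Delta_k$ lies in the kernel $\Lambda_k$ of a surjection $\Pi_k\to\Z$. Choose $t_k'\geq t_k$ with $n_{\Lambda_k}(t_k')\geq k$. Let $\Delta_{k+1}$ be generated by $\Delta_k$ and the elements of $\Lambda_k$ of displacement at most $t_k'$.

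The union $\Delta=\bigcup_k\Delta_k$ satisfies $n_\Delta(t_k)\leq1/k$ and $n_\Delta(t_k')\geq k$. In particular $\delta(\Delta^3)=1$, and $\Delta^3$ has the required properties.
\end{proof}

\begin{eg}\label{eg:reducible}
Let $\Pi\times\Z$ act on $\R^3\oplus\R$ by $\gamma\oplus e^n$. This reducible group acts cocompactly on the cone over a disk, and $\delta=1$. Take $o=z\oplus1$, and write $r=d(z,\gamma z)$. If $|n|\leq r$, the element $(\gamma,n)$ moves $o$ by exactly $r$.

Consider the elements with $n-r\in(-1,0)$. Their pairs of orbit points accumulate on the visible pairs $(\xi\oplus e^{n-r},\eta\oplus0)$, where $\xi,\eta$ are isotropic vectors with $M(\xi/z)=M(\eta/z)=1$. The first point records $r$ modulo $1$. Since $t-r$ is asymptotically exponentially distributed, the distribution of $r$ modulo $1$ depends on $t$ modulo $1$. So $\nu^t_{o,o}$ does not converge in $C_c(\Vis)^*$.
\end{eg}

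\end{document}
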